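\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{^{\top}}
\newcommand{\bs}{\bar\sigma}

\begin{document}

\title{Radner equilibria with endogenous volatility\\ and proportional transaction costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Radner equilibria for mean-variance agents who pay proportional transaction costs and trade assets whose drift and volatility are both endogenous. For two agents we prove that whenever the frictionless market has an equilibrium with nondegenerate volatility, the market with costs has an equilibrium with the same volatility. The risk aversions, the size of the costs, the horizon and the number of assets are arbitrary, and the data need not be Markovian. We also show that this statement is false for three agents, and that for any number of agents there can be a continuum of equilibria with different volatilities.
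\end{abstract}

\footnotetext{{\em Key words:} Radner equilibrium, proportional transaction costs, endogenous volatility, singular control, backward stochastic differential equation.}

\section{Introduction}

Continuous-time equilibrium models with trading costs go back at least to \cite{V}. One of their purposes is to explain how a transaction tax affects volatility, and this requires a model in which volatility is part of the solution. Such a model was proposed by Herdegen, Muhle-Karbe and Possama\"i \cite{HMP} for costs quadratic in the trading rate. It was extended to more general costs by Gonon, Muhle-Karbe and Shi \cite{GMS}.

Let $W$ be a $k$-dimensional Brownian motion. There is a bank account with zero interest rate, and there are $d$ risky assets in supply $s\in\R^d$ which pay a dividend $D$ at time $T$. Agent $i\in\{1,\dots,N\}$ has risk aversion $\gamma_i>0$, receives the endowment $\int\beta^i\cdot dW$, and pays $\lambda_j>0$ for each share of asset $j$ bought or sold. The problem is to find a price $S$ and strategies $\theta^1,\dots,\theta^N$ such that
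\begin{equation}\label{eq1.1}
\left\{
\begin{array}{l}
dS_t=\mu_t\,dt+\sigma_t\,dW_t,\quad S_T=D,\medskip\\
\theta^i\mbox{ maximizes }\displaystyle
E\Big[\int_0^T\Big(\theta_t\cdot\mu_t-\frac{\gamma_i}{2}|\sigma_t\tr\theta_t+\beta^i_t|^2\Big)dt-\Lambda_T(\theta)\Big],\medskip\\
\theta^1_t+\dots+\theta^N_t=s,\quad t\in[0,T],
\end{array}
\right.
\end{equation}
where $\Lambda_T(\theta)$ is the total cost paid. The strategies depend on $\sigma$ through the risk term, and $\sigma$ depends on the strategies through the condition $S_T=D$. This feedback is the main difficulty.

The known existence results fall into three groups. In the first there is no feedback. Prices are deterministic in \cite{W}. The volatility is exogenous in \cite{V,BFHM} and in the long-run model with two agents and proportional costs solved in \cite[Section 4]{GMS}. In \cite{NW,CDW} the costs are proportional and there is a terminal dividend, but the agents' penalties do not involve $\sigma$. In the second group the feedback is present and the costs are quadratic. Existence is then known for two agents with sufficiently close risk aversions \cite{HMP}, and for dividends and exposures $\beta^i$ which are linear in $W$ \cite{MSY}. In the third group the costs are proportional and small, and the agents are only asymptotically optimal \cite{HM}. In \cite{GMS} the model with endogenous volatility and non-quadratic costs is treated numerically, and its well-posedness is singled out as an open problem. In \cite[Section 2]{HMP} it is pointed out that proportional costs lead to a forward-backward system with reflection, which is not studied there. To our knowledge, no general existence theorem for (\ref{eq1.1}) is available.

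In this paper we answer the questions of existence and uniqueness for proportional costs in the two-agent setting of \cite{HMP,GMS}. Suppose that the frictionless market has an equilibrium price $\bar S$ with nondegenerate volatility $\bs$. Our main result (Theorem \ref{th.main}) says that (\ref{eq1.1}) then has a solution with $\sigma=\bs$ and
\[
|S^j_t-\bar S^j_t|\le\frac{|\gamma_1-\gamma_2|}{\gamma_1+\gamma_2}\,\lambda_j,\qquad t\in[0,T],\quad j=1,\dots,d.
\]
No smallness condition is imposed. So a proportional tax need not change volatility at all, whereas quadratic costs do change it in the benchmark model of \cite{HMP} when the risk aversions differ. In this generality the market price of risk that we obtain is square integrable along each path. In \cite{HMP} it is required to be square integrable with respect to $dt\otimes dP$. We obtain this stronger property under Lipschitz conditions which cover the benchmark model (Theorem \ref{th.reg}).

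The proof treats the price as a process to be inserted between two barriers. For a given volatility, the agents' first-order conditions confine $S$ to a random interval, which shrinks to a point whenever they trade. If the volatility is $\bs$, then at these times $S^j-\bar S^j$ must equal one of two constants. We use a singular penalization to construct an \emph{absolutely continuous} process $X$ such that $\bar S+X$ stays between the barriers. Since $X$ does not contribute to the volatility, no fixed point argument is needed. The two constants have the effect of dividing the cost between the agents in proportion to their risk aversions. This division was found by Herdegen and Muhle-Karbe \cite{HM}, who use it to obtain asymptotic equilibria for small costs. Here the fee paid by each agent is prescribed, the division is produced by the price itself, and the equilibrium is exact.

In the last part of the paper we show that with three agents there may be no equilibrium with the frictionless volatility. We also show that, for bounded exposures and any number of agents, there is a continuum of equilibria in which nobody trades and the volatility is small for most of the time. Hence uniqueness fails, and with proportional costs the model does not determine the effect of a tax on volatility unless a selection rule is added. We do not treat superlinear costs. For $N\ge3$ we do not know whether equilibria close to the frictionless one exist in general.

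Section \ref{sec2} contains notation and the penalization lemma. The problem of a single agent is studied in Section \ref{sec3}. In Section \ref{sec4} we construct the equilibrium for two agents, and in Section \ref{sec5} we estimate its market price of risk. Section \ref{sec6} contains the three-agent example and the results on nonuniqueness.

\section{Preliminary results}\label{sec2}

Let $(\FF_t)_{t\le T}$ be the augmented filtration of $W$, and write $E_t=E[\,\cdot\,|\FF_t]$. We always take continuous versions of martingales. By $|\cdot|$ we denote the Euclidean norm of a vector or matrix. The set of progressively measurable processes $X$ with $\int_0^T|X_t|^2dt<\infty$ a.s.\ is denoted by $\HH$. Its subset on which $E\int_0^T|X_t|^2dt<\infty$ is denoted by $\HH^2$. The dimension of $X$ will be clear from the context.

Fix $\lambda_1,\dots,\lambda_d>0$. Let $\theta$ be an adapted c\`adl\`ag $\R^d$-valued process of finite variation with a given initial value $\theta_{0-}\in\R^d$. We write $\|\theta^j\|_t$ for the variation of $\theta^j$ on $[0,t]$, including the jump at $0$, and we put
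\[
\Lambda_t(\theta)=\sum_{j=1}^d\lambda_j\|\theta^j\|_t .
\]

Uniform approximation of adapted processes by continuous adapted processes of finite variation is a known device (see \cite{BB}). Keeping a Brownian motion in a strip by means of a singular drift is used in \cite{LS}. We need the following version, in which the speed is controlled.

\begin{lemma}\label{lem.pen}
Let $\xi$ be a continuous adapted real process and let $\varepsilon>0$.
\begin{enumerate}
\item[\rm(i)] Let $m$ be progressively measurable, with $m>0$ $dt\otimes dP$-a.e.\ and $\int_0^Tm_t\,dt<\infty$ a.s. Then there is a continuous adapted process $K$ such that $\zeta_t=\xi_0+\int_0^tK_um_u\,du$ satisfies $|\xi-\zeta|<\varepsilon$ on $[0,T]$.
\item[\rm(ii)] Suppose that $d\xi_t=q_t\,dt+Z_t\,dW_t$ with $q\in\HH^2$ and $Z$ bounded. Then there is $K\in\HH^2$ such that $\zeta_t=\xi_0+\int_0^tK_u\,du$ satisfies $|\xi-\zeta|<\varepsilon$ on $[0,T]$.
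\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii) put $m=1$. Write $I_t=\int_0^tm_u\,du$ and $\varepsilon_n=\varepsilon(1-2^{-n})$, $n\ge1$. For an odd function $F\in C^1(-\varepsilon,\varepsilon)$ consider the equation
\begin{equation}\label{eq2.1}
\zeta_t=\xi_0+\int_0^tF(\xi_u-\zeta_u)\,dI_u .
\end{equation}
Path by path it has a unique maximal solution, which is adapted. Put $U=\xi-\zeta$, and let $\tau_n$ be the first time at which $|U|=\varepsilon_n$, with $\tau_n=\infty$ if there is no such time. On $\{\tau_n=\infty\}$ the solution exists on $[0,T]$. We will choose $F$ so that $P(\tau_n<\infty)\to0$, and we will take $K=F(U)$.

(i) Since $\xi$ is uniformly continuous and $I$ is continuous and strictly increasing,
\[
\Phi(v):=\sup_{0\le u\le t\le T}\big(|\xi_t-\xi_u|-v(I_t-I_u)\big)\to0\quad\mbox{a.s.\ as }v\to\infty .
\]
Choose constants $v_n>0$ with $P(\Phi(v_n)\ge\varepsilon_{n+1}-\varepsilon_n)\le2^{-n}$, and choose $F$ with $F\ge v_n$ on $[\varepsilon_n,\varepsilon_{n+1}]$ for every $n$. Suppose that $t=\tau_{n+1}<\infty$ and, say, $U_t=\varepsilon_{n+1}$. Let $u$ be the last time before $t$ at which $U=\varepsilon_n$. By (\ref{eq2.1}),
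\[
\xi_t-\xi_u\ge\varepsilon_{n+1}-\varepsilon_n+v_n(I_t-I_u).
\]
The case $U_t=-\varepsilon_{n+1}$ is symmetric. Hence $P(\tau_{n+1}<\infty)\le2^{-n}$.

(ii) Let $L=6\|Z\|_\infty^2+1$ and
\[
F(y)=\frac{Ly}{\varepsilon^2-y^2},\qquad G(y)=-\frac L2\log\Big(1-\frac{y^2}{\varepsilon^2}\Big).
\]
Then $G\ge0$, $G'=F$ and
\[
F'(y)=\frac{L+yF(y)}{\varepsilon^2}+\frac{2F(y)^2}{L}\le\frac{2L}{\varepsilon^2}+\frac{3F(y)^2}{L}.
\]
By It\^o's formula, the drift of $G(U)$ equals
\[
-F(U)^2+F(U)q+\tfrac12F'(U)|Z|^2\le-\tfrac12F(U)^2+q^2+L^2\varepsilon^{-2}.
\]
Therefore
\[
G(\varepsilon_n)P(\tau_n<\infty)+\frac12E\int_0^{\tau_n\wedge T}F(U_t)^2dt\le E\int_0^Tq_t^2\,dt+TL^2\varepsilon^{-2}.
\]
Since $G(\varepsilon_n)\to\infty$, we get $P(\tau_n<\infty)\to0$. By monotone convergence, $F(U)\in\HH^2$.
\end{proof}

\section{The problem of a single agent}\label{sec3}

\begin{definition}
A \emph{market} is a pair $(\sigma,\mu)$ such that
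\begin{enumerate}
\item[(a)] $\sigma\in\HH^2$ is $\R^{d\times k}$-valued and $\mu=\sigma\kappa$ for some $\R^k$-valued $\kappa\in\HH$,
\item[(b)] for some $\kappa^0\in\HH^2$ the process $A_t=\int_0^t\sigma_u(\kappa_u-\kappa^0_u)\,du$ is bounded.
\end{enumerate}
The market is \emph{regular} if (a) holds with $\kappa\in\HH^2$. In that case (b) holds with $\kappa^0=\kappa$.
\end{definition}

The process $\kappa$ is the market price of risk. Regularity is the condition imposed in \cite{HMP}. Condition (b) serves only to make the agents' criteria finite.

For $x\in\R^d$ let $\A(x,\sigma)$ be the set of adapted c\`adl\`ag processes $\theta$ of finite variation with $\theta_{0-}=x$, $E\Lambda_T(\theta)<\infty$ and $\sigma\tr\theta\in\HH^2$. It contains the constant process $x$. For $\theta\in\A(x,\sigma)$, integration by parts gives
\[
\int_0^t\theta_u\cdot\mu_u\,du=\int_0^t\sigma_u\tr\theta_u\cdot\kappa^0_u\,du+\theta_t\cdot A_t-\int_{[0,t]}A_u\cdot d\theta_u .
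\]
Hence
\begin{equation}\label{eq3.1}
E\sup_{t\le T}\Big|\int_0^t\theta_u\cdot\mu_u\,du\Big|<\infty .
\end{equation}
Thus, for $\gamma>0$ and $\beta\in\HH^2$, the functional
\begin{equation}\label{eq3.2}
J(\theta)=E\Big[\int_0^T\Big(\theta_t\cdot\mu_t-\frac\gamma2|\sigma_t\tr\theta_t+\beta_t|^2\Big)dt-\Lambda_T(\theta)\Big]
\end{equation}
is finite on $\A(x,\sigma)$. With $\theta\in\A(x,\sigma)$ we associate the processes
\begin{equation}\label{eq3.3}
f_t=\mu_t-\gamma\sigma_t(\sigma_t\tr\theta_t+\beta_t),\qquad p_t=E_t\int_t^Tf_u\,du .
\end{equation}
We call $p$ the \emph{marginal gain} of $\theta$. It is continuous, and $p_T=0$.

The next two propositions are of a kind standard in singular control (see, e.g., \cite{KW}). We prove them because our integrability assumptions are weak.

\begin{proposition}\label{prop.foc}
A strategy $\theta$ maximizes $J$ over $\A(x,\sigma)$ if and only if
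\begin{equation}\label{eq3.4}
|p^j_t|\le\lambda_j\quad(t\le T,\ j\le d),\qquad\int_{[0,T]}p_t\cdot d\theta_t=\Lambda_T(\theta).
\end{equation}
In that case, for every $\varphi\in\A(x,\sigma)$,
\begin{equation}\label{eq3.5}
J(\varphi)\le J(\theta)-\frac\gamma2E\int_0^T|\sigma_t\tr(\varphi_t-\theta_t)|^2dt .
\end{equation}
\end{proposition}

Given the bound on $p$, the second condition in (\ref{eq3.4}) says that asset $j$ is bought only when $p^j=\lambda_j$ and sold only when $p^j=-\lambda_j$.

\begin{proof}
Expanding the square, we get
\begin{equation}\label{eq3.6}
J(\varphi)-J(\theta)=E\Big[\int_0^T\Big((\varphi_t-\theta_t)\cdot f_t-\frac\gamma2|\sigma_t\tr(\varphi_t-\theta_t)|^2\Big)dt-\Lambda_T(\varphi)+\Lambda_T(\theta)\Big].
\end{equation}
We first show that if $p$ is bounded, then
\begin{equation}\label{eq3.7}
E\int_0^T(\varphi_t-x)\cdot f_t\,dt=E\int_{[0,T]}p_t\cdot d\varphi_t,\qquad\varphi\in\A(x,\sigma).
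\end{equation}
Since $p+\int_0^\cdot f_u\,du$ is a martingale, the product rule shows that
\[
p_t\cdot(\varphi_t-x)-\int_{[0,t]}p_u\cdot d\varphi_u+\int_0^t(\varphi_u-x)\cdot f_u\,du
\]
is a local martingale starting from $0$. Each of its three terms has an integrable supremum, by the boundedness of $p$, the definition of $\A(x,\sigma)$ and (\ref{eq3.1}). It is therefore a martingale, and (\ref{eq3.7}) follows because $p_T=0$.

Sufficiency. By (\ref{eq3.4}), $\int_{[0,T]}p\cdot d\varphi\le\Lambda_T(\varphi)$, with equality for $\varphi=\theta$. Together with (\ref{eq3.6}) and (\ref{eq3.7}) this gives (\ref{eq3.5}).

Necessity. Let $t\le T$, $\Gamma\in\FF_t$, $h>0$, and let $e_j$ be the $j$th unit vector. Apply (\ref{eq3.6}) to $\varphi=\theta\pm h\mathbf 1_\Gamma\mathbf 1_{[t,T]}e_j$. Dividing by $h$ and letting $h\to0$, we get $\pm E[\mathbf 1_\Gamma p^j_t]\le\lambda_jP(\Gamma)$. This proves the bound on $p$. Next take $\varphi=\theta-h(\theta-x)$ with $h\in(0,1)$. In the same way, using (\ref{eq3.7}), we get $E\int_{[0,T]}p\cdot d\theta\ge E\Lambda_T(\theta)$. The opposite inequality holds pathwise, so there is equality a.s.
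\end{proof}

\begin{proposition}\label{prop.ex}
If $\mu=0$, then $J$ attains its maximum on $\A(x,\sigma)$.
\end{proposition}

\begin{proof}
Let $\theta^n=x+B^n-C^n$ be a maximizing sequence, written in its Jordan decomposition. The sequences $B^n_T$ and $C^n_T$ are bounded in $L^1$. Put $Q=(\mathbb Q\cap[0,T])\cup\{T\}$. By Koml\'os' theorem \cite{K}, a bounded sequence in $L^1$ has a subsequence whose Ces\`aro means converge a.e. We apply it on $\Omega\times Q\times\{1,\dots,2d\}$, where the last two factors carry a probability charging every point. Along a subsequence, the Ces\`aro means of $B^n_t$ and $C^n_t$ then converge a.s.\ for all $t\in Q$.

Let $B,C$ be the right-continuous regularizations of the limits, with the values at $T$ left unchanged. These processes are adapted and increasing, and a.s.\ the means converge to them at all but countably many $t$. Put $\theta=x+B-C$. Then $\Lambda_T(\theta)\le\sum_j\lambda_j(B^j_T+C^j_T)$. By convexity and Fatou's lemma, $\theta\in\A(x,\sigma)$ and $J(\theta)\ge\lim_nJ(\theta^n)$.
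\end{proof}

From now on we assume the following.
\begin{enumerate}
\item[(H1)] $D$ is an integrable $\FF_T$-measurable vector in $\R^d$. For $i=1,\dots,N$ we have $\gamma_i>0$, $\beta^i\in\HH^2$ and $x^i\in\R^d$. The supply is $s=\sum_ix^i$.
\end{enumerate}
We write $J^i$ for the functional (\ref{eq3.2}) with $(\gamma,\beta,x)=(\gamma_i,\beta^i,x^i)$.

\begin{definition}
We say that $(S,\theta^1,\dots,\theta^N)$ is an \emph{equilibrium} if
\begin{enumerate}
\item[(a)] $dS_t=\mu_t\,dt+\sigma_t\,dW_t$ for some market $(\sigma,\mu)$, and $S_T=D$,
\item[(b)] $\theta^i$ maximizes $J^i$ over $\A(x^i,\sigma)$ for every $i$,
\item[(c)] $\sum_i\theta^i_t=s$ for $t\in[0,T]$.
\end{enumerate}
The equilibrium is \emph{regular} if the market $(\sigma,\mu)$ is regular.
\end{definition}

If (a) holds, then $E_t\int_t^T\mu_u\,du=E_tD-S_t$. The marginal gain of a strategy $\theta^i$ of agent $i$ is therefore
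\begin{equation}\label{eq3.8}
p^i=Y^i-S,\qquad Y^i_t=E_t\Big[D-\gamma_i\int_t^T\sigma_u(\sigma_u\tr\theta^i_u+\beta^i_u)\,du\Big].
\end{equation}
Note that the formula for $Y^i$ does not involve $\mu$.

\begin{corollary}\label{cor.uniq}
Let $(\sigma,\mu)$ and $(\sigma,\tilde\mu)$ be markets with the same volatility. Suppose that {\rm(b)} and {\rm(c)} hold for $(\theta^i)$ in the first market and for $(\tilde\theta^i)$ in the second. Then $\sigma\tr\theta^i=\sigma\tr\tilde\theta^i$ $dt\otimes dP$-a.e.\ for every $i$.
\end{corollary}

\begin{proof}
By (c), the number $\sum_i(J^i(\theta^i)-J^i(\tilde\theta^i))$ is the same in both markets. By (\ref{eq3.5}) it is nonpositive in the second market, and in the first it is at least $\sum_i\frac{\gamma_i}2E\int_0^T|\sigma_t\tr(\theta^i_t-\tilde\theta^i_t)|^2dt$.
\end{proof}

\section{Equilibria with two agents}\label{sec4}

Put $\bar\gamma=(\sum_i\gamma_i^{-1})^{-1}$ and $\bar\beta=\sum_i\beta^i$. Without costs, pointwise optimization and market clearing lead to the equation
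\begin{equation}\label{eq4.1}
\bar S_t=D-\bar\gamma\int_t^T\bs_u(\bs_u\tr s+\bar\beta_u)\,du-\int_t^T\bs_u\,dW_u,\qquad t\in[0,T]
\end{equation}
for the equilibrium price (see \cite[Section 4.1]{HMP}). Our hypotheses say that a nondegenerate frictionless equilibrium exists.
\begin{enumerate}
\item[(H2)] Equation (\ref{eq4.1}) has a solution $(\bar S,\bs)$ with $\bs\in\HH^2$.
\item[(H3)] The matrix $\bs\bs\tr$ is invertible $dt\otimes dP$-a.e.
\end{enumerate}
For instance, (H2) holds if $d=k=1$, $D$ is bounded and $\int\bar\beta\,dW$ is a BMO martingale \cite[Section 4.1]{HMP}.

In this section and the next one, $N=2$. We write
\[
\gamma_0=\frac{\gamma_1+\gamma_2}2,\qquad
\rho=\frac{\gamma_1-\gamma_2}{\gamma_1+\gamma_2}\in(-1,1),\qquad
b=\frac{\gamma_1\beta^1-\gamma_2\beta^2-\gamma_2\bs\tr s}{\gamma_1+\gamma_2}\in\HH^2 .
\]
The frictionless equilibrium strategies are $\bar\theta^1=-(\bs\bs\tr)^{-1}\bs b$ and $\bar\theta^2=s-\bar\theta^1$.

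The following lemma reduces the insertion of a process between two touching barriers to an approximation with a fixed positive tolerance. This is possible because $|\rho|<1$.

\begin{lemma}\label{lem.band}
Let $\ell>0$, $\eta=\ell/3$ and $\varepsilon=\eta(1-|\rho|)/2$. Let $g_\ell$ be the odd function which equals $0$ on $[0,\eta]$, equals $\ell$ on $[2\eta,\infty)$ and is affine on $[\eta,2\eta]$. If $|y|\le\ell$ and $|z-y|\le\varepsilon$, then
\[
|\rho g_\ell(z)-\rho y|\le\ell-|y| .
\]
If moreover $y=0$, then $g_\ell(z)=0$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $y\ge0$. If $y\ge2\eta+\varepsilon$, then $g_\ell(z)=\ell$ and the left-hand side equals $|\rho|(\ell-y)$. Otherwise $\ell-y>\eta-\varepsilon$. Since $|z|\le4\eta$, we have $|g_\ell(z)-z|\le\eta$, so the left-hand side is at most $|\rho|(\eta+\varepsilon)$. This does not exceed $\eta-\varepsilon$, because $\varepsilon(1+|\rho|)\le\eta(1-|\rho|)$. The last assertion holds because $\varepsilon\le\eta$.
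\end{proof}

\begin{theorem}\label{th.main}
Let $N=2$ and assume {\rm(H1)--(H3)}.
\begin{enumerate}
\item[\rm(i)] There exists an equilibrium $(S,\theta^1,\theta^2)$ with volatility $\bs$. The process $S-\bar S$ is absolutely continuous, and
\[
|S^j_t-\bar S^j_t|\le|\rho|\lambda_j,\qquad t\in[0,T],\quad j=1,\dots,d.
\]
\item[\rm(ii)] All equilibria with volatility $\bs$ have the same strategies.
\item[\rm(iii)] If $\max_j\lambda_j\to0$, then $E\int_0^T|\bs_t\tr(\theta^i_t-\bar\theta^i_t)|^2dt\to0$ for $i=1,2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1. (Strategies) By Proposition \ref{prop.ex}, applied with $(\gamma,\beta,\sigma)=(\gamma_0,b,\bs)$, there is a minimizer $\theta\in\A(x^1,\bs)$ of
\begin{equation}\label{eq4.2}
E\Big[\frac{\gamma_0}2\int_0^T|\bs_t\tr\theta_t+b_t|^2dt+\Lambda_T(\theta)\Big].
\end{equation}
Its marginal gain is
\begin{equation}\label{eq4.3}
\delta_t=-E_t\int_t^Tq_u\,du,\qquad q=\gamma_0\bs(\bs\tr\theta+b).
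\end{equation}
By Proposition \ref{prop.foc},
\begin{equation}\label{eq4.4}
|\delta^j|\le\lambda_j,\qquad\int_{[0,T]}\delta_t\cdot d\theta_t=\Lambda_T(\theta).
\end{equation}
Put $\theta^1=\theta$ and $\theta^2=s-\theta$. Then $\theta^i\in\A(x^i,\bs)$ and the market clears.

Define $Y^1,Y^2$ by (\ref{eq3.8}) with $\sigma=\bs$. The definition of $b$ gives $Y^1-Y^2=2\delta$. Since $(1-\rho)\gamma_1=(1+\rho)\gamma_2=2\bar\gamma$, equation (\ref{eq4.1}) gives
\[
\frac{1-\rho}2Y^1_t+\frac{1+\rho}2Y^2_t=E_t\Big[D-\bar\gamma\int_t^T\bs_u(\bs_u\tr s+\bar\beta_u)\,du\Big]=\bar S_t .
\]
Consequently,
\begin{equation}\label{eq4.5}
Y^1=\bar S+\rho\delta+\delta,\qquad Y^2=\bar S+\rho\delta-\delta .
\end{equation}

Step 2. (Price) Let $m_t$ be the smallest eigenvalue of $\bs_t\bs_t\tr$. By (H2) and (H3) it satisfies the assumptions of Lemma \ref{lem.pen}(i). For each $j$ apply that lemma with $\xi=\delta^j$ and $\varepsilon=\lambda_j(1-|\rho|)/6$, and let $\zeta^j,K^j$ be the resulting processes. Put
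\begin{equation}\label{eq4.6}
X^j=\rho\,g_{\lambda_j}(\zeta^j),\qquad S=\bar S+X .
\end{equation}
Then $|X^j|\le|\rho|\lambda_j$. Since $\delta_T=0$, Lemma \ref{lem.band} shows that $X_T=0$, so $S_T=D$. It also shows that $R=X-\rho\delta$ satisfies
\begin{equation}\label{eq4.7}
|R^j_t|\le\lambda_j-|\delta^j_t|,\qquad t\in[0,T].
\end{equation}
The functions $g_{\lambda_j}$ are Lipschitz with constant $3$. Hence $X$ is absolutely continuous, with $|\dot X|\le3|K|m$. Thus $S$ has volatility $\bs$ and drift $\mu=\bs\kappa$, where
\begin{equation}\label{eq4.8}
\kappa=\kappa^0+\bs\tr(\bs\bs\tr)^{-1}\dot X,\qquad\kappa^0=\bar\gamma(\bs\tr s+\bar\beta)\in\HH^2 .
\end{equation}
We have
\begin{equation}\label{eq4.9}
|\kappa-\kappa^0|^2=\dot X\cdot(\bs\bs\tr)^{-1}\dot X\le|\dot X|^2/m .
\end{equation}
The right-hand side is at most $9|K|^2m$, and $K$ is continuous, so $\kappa\in\HH$. The process $\int_0^\cdot\bs(\kappa-\kappa^0)\,du=X-X_0$ is bounded. Therefore $(\bs,\mu)$ is a market.

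Step 3. (Optimality) By (\ref{eq3.8}), (\ref{eq4.5}) and (\ref{eq4.6}), the marginal gains of $\theta^1$ and $\theta^2$ in this market are
\[
p^1=\delta-R,\qquad p^2=-\delta-R .
\]
By (\ref{eq4.7}), their $j$th coordinates are bounded by $\lambda_j$. By (\ref{eq4.4}), $|\delta^j|=\lambda_j$ a.e.\ with respect to $d\|\theta^j\|$, and at such times $R^j=0$ by (\ref{eq4.7}). Since $d\theta^2=-d\theta^1$, it follows that
\[
\int_{[0,T]}p^i_t\cdot d\theta^i_t=\int_{[0,T]}\delta_t\cdot d\theta_t=\Lambda_T(\theta^i),\qquad i=1,2 .
\]
By Proposition \ref{prop.foc}, both strategies are optimal. This proves (i).

Step 4. (Remaining assertions) By Corollary \ref{cor.uniq} and (H3), the strategies in two equilibria with volatility $\bs$ agree $dt\otimes dP$-a.e. They are right-continuous, and by (\ref{eq3.4}) they do not jump at $T$. This proves (ii).

To prove (iii), note that $-\bs\tr\bar\theta^1$ is the orthogonal projection of $b$ onto the range of $\bs\tr$. Hence $|\bs\tr\varphi+b|^2-|\bs\tr(\varphi-\bar\theta^1)|^2$ does not depend on $\varphi$. Since $\theta^1$ minimizes (\ref{eq4.2}), every bounded simple strategy $\varphi$ satisfies
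\[
E\int_0^T|\bs_t\tr(\theta^1_t-\bar\theta^1_t)|^2dt\le E\int_0^T|\bs_t\tr(\varphi_t-\bar\theta^1_t)|^2dt+\frac2{\gamma_0}E\Lambda_T(\varphi).
\]
For fixed $\varphi$ the last term tends to $0$ with the costs. By the density of simple integrands, $\varphi$ can be chosen so that the first term on the right is as small as we wish. The assertion for $i=2$ follows from market clearing.
\end{proof}

\begin{remark}
When agent 1 buys asset $j$, we have $S^j=\bar S^j+\rho\lambda_j$. Including the fee, agent 1 then pays $\bar S^j+(1+\rho)\lambda_j$, while agent 2 receives $\bar S^j-(1-\rho)\lambda_j$. The ratio $(1+\rho)/(1-\rho)$ equals $\gamma_1/\gamma_2$, which is the division of costs in \cite{HM}.
\end{remark}

\begin{remark}
Symmetric differentiable costs on the trading rate force $S=(Y^1+Y^2)/2$ at all times. This leads to the coupled systems of \cite{HMP,GMS}. Proportional costs force this relation only at trading times, and our proof relies on that freedom. We do not claim that the system obtained by imposing the relation at all times is solvable.
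\end{remark}

\section{Regular equilibria}\label{sec5}

The drift of $X$ is large when $\delta$ moves quickly. To estimate it we bound the volatility of $\delta$, under the following hypothesis.
\begin{enumerate}
\item[(H4)] $\bs_t=\sigma(t,W)$ and $\beta^i_t=\beta^i(t,W)$ for progressively measurable functionals which are Lipschitz in the path for the supremum norm, uniformly in $t$. The functional $\sigma$ is bounded, and $\sigma\sigma\tr\ge c\,\mathrm{Id}$ for some $c>0$. Moreover, either $\sigma$ does not depend on the path, or $d=1$ and $\beta^1,\beta^2$ are bounded.
\end{enumerate}
Clearly (H4) implies (H3). In the benchmark model, $d=k=1$, $D$ is a nonconstant affine function of $W_T$, and $\beta^1=-\beta^2$ is a multiple of $W$. Then (\ref{eq4.1}) has a solution with constant $\bs\ne0$, so (H2) and (H4) hold.

The proof of the next proposition uses the decoupling of Brownian increments studied in \cite{GY}.

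\begin{proposition}\label{prop.Z}
Assume {\rm(H1), (H2)} and {\rm(H4)}. Then the process $\delta$ defined by {\rm(\ref{eq4.3})} satisfies $d\delta_t=q_t\,dt+Z_t\,dW_t$ with $q\in\HH^2$ and $Z$ bounded.
\end{proposition}

\begin{proof}
By (H4), $\theta$ and $q$ belong to $\HH^2$. Put $M_t=-E_t\int_0^Tq_u\,du$ and write $dM=Z\,dW$. Then $\delta=M+\int_0^\cdot q_u\,du$. Below, $C$ denotes constants which depend only on the data.

Step 1. Suppose that $d=1$ and $\beta^1,\beta^2$ are bounded. Then $\bar\theta^1$ is bounded by some constant $a\ge|x^1|$. Truncating $\theta$ at the levels $\pm a$ increases neither $\Lambda_T(\theta)$ nor $|\theta-\bar\theta^1|$, so the truncated process also minimizes (\ref{eq4.2}). By (\ref{eq3.5}) it equals $\theta$ a.e. Hence $\theta$ is bounded in this case.

Step 2. Fix $0\le t_0<t_1\le T$. On an extension of the probability space take a Brownian motion $B$ independent of $W$, and let $(\GG_t)$ be the augmented filtration of $(W,B)$. Define a $(\GG_t)$-Brownian motion by
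\[
W'_t=\int_0^t\mathbf 1_{(t_0,t_1]}(u)\,dB_u+\int_0^t\big(1-\mathbf 1_{(t_0,t_1]}(u)\big)\,dW_u .
\]
Let $\bs',b',\theta',q',\delta',M'$ be the same functionals of $W'$ as $\bs,b,\theta,q,\delta,M$ are of $W$. Then $M$ and $M'$ are $(\GG_t)$-martingales, and the primed processes satisfy (\ref{eq4.4}). The primed and unprimed processes agree on $[0,t_0]$. We have
\[
q-q'=\gamma_0\big(\bs'(\bs')\tr(\theta-\theta')+e\big),\qquad
e=\big(\bs\bs\tr-\bs'(\bs')\tr\big)\theta+\bs b-\bs'b' .
\]
Under either alternative in (H4), using Step 1 for the second one, we have $|e|\le C\sup_t|W_t-W'_t|$. By Doob's inequality,
\begin{equation}\label{eq5.1}
E\Big[\int_{t_0}^T|e_t|^2dt\,\Big|\,\GG_{t_0}\Big]\le C(t_1-t_0).
\end{equation}

Step 3. By (\ref{eq4.4}), $(\delta-\delta')\cdot d(\theta-\theta')$ is a nonnegative measure. Apply the product rule to $(\delta-\delta')\cdot(\theta-\theta')$, which vanishes at $t_0$ and at $T$. The local martingale that appears has an integrable supremum, as in the proof of (\ref{eq3.7}). Therefore
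\[
E\Big[\int_{t_0}^T(\theta_t-\theta'_t)\cdot(q_t-q'_t)\,dt\,\Big|\,\GG_{t_0}\Big]\le0 .
\]
By ellipticity, the Cauchy--Schwarz inequality and (\ref{eq5.1}),
\[
E\Big[\int_{t_0}^T|\theta_t-\theta'_t|^2dt\,\Big|\,\GG_{t_0}\Big]\le C(t_1-t_0).
\]
The same bound then holds with $q-q'$ in place of $\theta-\theta'$.

Now $M_{t_1}-M'_{t_1}=-E[\int_{t_0}^T(q_t-q'_t)\,dt\,|\,\GG_{t_1}]$. Given $\GG_{t_0}$, the variables $M_{t_1}$ and $M'_{t_1}$ are independent and have the same law. Hence
\[
E_{t_0}\int_{t_0}^{t_1}|Z_t|^2dt=\frac12E\big[|M_{t_1}-M'_{t_1}|^2\,\big|\,\GG_{t_0}\big]\le C(t_1-t_0).
\]
Thus the signed measure $(C-|Z|^2)\,dt\otimes dP$ is nonnegative on all predictable rectangles, and therefore on the predictable $\sigma$-field. It follows that $|Z|^2\le C$ a.e.
\end{proof}

\begin{theorem}\label{th.reg}
Let $N=2$ and assume {\rm(H1), (H2)} and {\rm(H4)}. Then the equilibrium of Theorem \ref{th.main} can be chosen regular. In particular, for all $\gamma_1,\gamma_2,\lambda_1,T>0$ the benchmark model has a regular equilibrium with the constant frictionless volatility.
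\end{theorem}

\begin{proof}
By Proposition \ref{prop.Z}, in Step 2 of the proof of Theorem \ref{th.main} we may use part (ii) of Lemma \ref{lem.pen} in place of part (i). Then $|\dot X|\le3|K|$ with $K\in\HH^2$. Since $m\ge c$, (\ref{eq4.8}) and (\ref{eq4.9}) give $\kappa\in\HH^2$. The rest of the proof is unchanged.
\end{proof}

\section{More than two agents and nonuniqueness}\label{sec6}

If a third agent is present, the price at which two agents trade need not lie at a constant distance from $\bar S$. The following example shows that Theorem \ref{th.main} can then fail, even for equal risk aversions.

\begin{proposition}\label{prop.three}
Let $N=3$, $d=k=1$, $T=2$, $\lambda_1=1/2$, $\gamma_i=1$, $x^i=0$ and $D=W_2$. Put
\[
\psi_t=\tfrac1{12}e^{(t-2)/2}\sin W_t,\qquad
\beta^1_t=-t-\psi_t,\quad\beta^2_t=t-\psi_t,\quad\beta^3_t=2\psi_t .
\]
Then {\rm(H1)--(H3)} hold with $\bar S=W$ and $\bs=1$, but no equilibrium has volatility $1$.
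\end{proposition}

\begin{proof}
The first assertion holds because $s=0$ and $\bar\beta=0$. Note that $\psi$ is a martingale with $|\psi|\le1/12$. In the market $(\sigma,\mu)=(1,-\psi)$ consider the strategies
\[
\theta^1_t=t\wedge1,\qquad\theta^2=-\theta^1,\qquad\theta^3=0 .
\]
By (\ref{eq3.3}), their marginal gains are
\[
p^1_t=-p^2_t=\int_t^2(u-1)^+du,\qquad p^3_t=-3(2-t)\psi_t .
\]
All three are bounded by $1/2$, and $p^1=1/2$ on $[0,1]$. By Proposition \ref{prop.foc} the strategies are optimal, and they clear the market.

Suppose that $S$ is an equilibrium price with volatility $1$. By Corollary \ref{cor.uniq}, its strategies are the ones above. Agent 1 buys throughout $[0,1]$, so (\ref{eq3.4}), (\ref{eq3.8}) and continuity give
\[
S_t=Y^1_t-\tfrac12=W_t+(2-t)\psi_t,\qquad t\in[0,1].
\]
The volatility of this process is $1+\frac1{12}(2-t)e^{(t-2)/2}\cos W_t$, which differs from $1$ a.e. This is a contradiction.
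\end{proof}

Equilibria nevertheless exist in this example, because there is a second kind of equilibrium. If volatility is small enough, the assets are too poor a hedge to be worth the cost of trading. We use the following hypothesis.
\begin{enumerate}
\item[(H5)] The processes $\beta^i$ are bounded, and $D=ED+\int_0^Tv_t\,dW_t$, where $v$ is bounded and $vv\tr\ge c\,\mathrm{Id}$ for some $c>0$.
\end{enumerate}

\begin{theorem}\label{th.notrade}
Let $N\ge2$ and assume {\rm(H1)} and {\rm(H5)}. For every sufficiently small $h>0$ there is a regular equilibrium with $\theta^i\equiv x^i$ for all $i$ and with volatility
\[
\sigma_t=hv_t\mathbf 1_{[0,T-h]}(t)+v_t\mathbf 1_{(T-h,T]}(t).
\]
\end{theorem}

\begin{proof}
Put $M_t=E_tD$, and define $Y^i$ by (\ref{eq3.8}) with this $\sigma$ and with $\theta^i\equiv x^i$. By (H5), $|Y^i-M|\le Ch$ with $C$ independent of $h<1\wedge T$. Take $h$ so small that $Ch\le\frac12\min_j\lambda_j$.

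Let $\xi_t=\int_0^t(v_u-\sigma_u)\,dW_u$. By Lemma \ref{lem.pen}(ii), applied to each coordinate, there is an absolutely continuous process $\zeta$ with $\dot\zeta\in\HH^2$ and $|\xi^j-\zeta^j|\le\lambda_j/2$. Put
\[
S=M-\chi\,(\xi-\zeta),\qquad\chi_t=1\wedge\frac{T-t}{h}.
\]
Then $S_T=D$. Since $\chi=1$ wherever $v\ne\sigma$, the volatility of $S$ is $\sigma$. Its drift $\mu=\chi\dot\zeta-\dot\chi(\xi-\zeta)$ belongs to $\HH^2$, and $\sigma\sigma\tr\ge h^2c\,\mathrm{Id}$. Hence $\kappa=\sigma\tr(\sigma\sigma\tr)^{-1}\mu\in\HH^2$, and the market is regular.

Finally, the $j$th coordinate of $Y^i-S$ is bounded by $\lambda_j$. By (\ref{eq3.8}) and Proposition \ref{prop.foc}, the constant strategies are optimal. They clear the market by (H1).
\end{proof}

\begin{remark}
In Proposition \ref{prop.three}, remove the third agent and replace $\psi$ by $0$. The resulting two-agent economy satisfies both (H4) and (H5). It has a regular equilibrium with $S=W$ and $\theta^1_t=t\wedge1$, and it also has the continuum of regular equilibria of Theorem \ref{th.notrade}. Thus neither the volatility nor the allocation is unique.

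The two kinds of equilibria behave differently as the costs tend to zero. The prices of Theorem \ref{th.notrade} converge to $E_tD$, and the agents never trade. The prices and strategies of Theorem \ref{th.main} converge to the frictionless ones.
\end{remark}

\end{document}
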